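\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{introthm}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape\ignorespaces}
  {\par\medskip}

\newcommand\cA{\mathscr{A}}
\newcommand\cC{\mathscr{C}}
\newcommand\cE{\mathscr{E}}
\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\cK{\mathscr{K}}
\newcommand\cM{\mathscr{M}}
\newcommand\cT{\mathscr{T}}
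\newcommand\cW{\mathscr{W}}

\newcommand\Map{\mathsf{Map}}
\newcommand\Sh{\mathsf{Sh}}
\newcommand\HSh{\mathsf{HSh}}
\newcommand\PSh{\mathsf{PSh}}
\newcommand\Sub{\mathcal{P}}
\newcommand\Iso{\mathsf{Iso}}
\newcommand\Mono{\mathsf{Mono}}
\newcommand\Surj{\mathsf{Surj}}
\newcommand\Conn{\mathsf{Conn}}
\newcommand\Cong{\mathsf{Cong}}
\newcommand\TCong{\mathsf{TCong}}
\newcommand\HCong{\mathsf{HCong}}
\newcommand\GTop{\mathsf{GTop}}
\newcommand\LTTop{\mathsf{LTTop}}
\newcommand\CTop{\mathsf{CTop}}
\newcommand\Dns{\mathsf{Dns}}
\newcommand\im{\mathsf{im}}
\newcommand\gen{^{\mathsf{c}}}
\newcommand\cov{^{\mathsf{cov}}}
\newcommand\hcov{^{\mathsf{hcov}}}
\DeclareMathOperator*{\colim}{colim}

\title{Grothendieck Topologies on $\infty$-Topoi:\\ A Short Proof by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anel, Biedermann, Finster and Joyal showed that the extended Grothendieck topologies on an $\infty$-topos form a small frame which classifies topological localizations, hypercomplete localizations, Lawvere--Tierney topologies and covering topologies, and that the first two correspondences come from a triple adjunction.
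We give a short proof of this theorem from the basic properties of $\infty$-topoi.

The central step is a cycle of three implications describing the maps inverted by sheafification.
It shows both that sheafification is left-exact and that it inverts only the dense monomorphisms.
The remaining correspondences follow by taking inverse images along this functor.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the classification of Grothendieck topologies on an $\infty$-topos obtained by Anel, Biedermann, Finster and Joyal in \cite{ABFJ:GT}.
Their proof develops a calculus of classes of maps and arrives at the sheaves for a topology at the very end.
Ours constructs sheafification early and reads the classification off this one functor.

\medskip

A Grothendieck topology on a small $\infty$-category $C$ determines two left-exact localizations of the presheaf $\infty$-category $\PSh(C)$, and it can be recovered from either of them.
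By a theorem of Lurie, the localizations of the first kind are the {\it topological} ones, generated by monomorphisms \cite[Proposition~6.2.2.17]{HTT}.
By a theorem of To\"en and Vezzosi, those of the second kind are the {\it hypercomplete} ones, in which all $\infty$-connected maps are invertible \cite[Theorem~3.8.3]{TV}.
In \cite{ABFJ:GT}, both theorems are extended from $\PSh(C)$ to every $\infty$-topos, and the presence of two kinds is explained.
Among the left-exact localizations which invert the same monomorphisms, the topological one inverts the fewest maps and the hypercomplete one inverts the most.

\begin{center}
*
\end{center}

Here are the precise statements.
An {\it extended Grothendieck topology} on an $\infty$-topos $\cE$ is a local class of monomorphisms which contains the isomorphisms and is closed under composition and under enlargement of subobjects (Definition~\ref{def:topology}).
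A {\it congruence} is a class of maps which contains the isomorphisms and is closed under composition, colimits and finite limits (Definition~\ref{def:classes}).
The maps inverted by a left-exact localization form a congruence.
Inclusion gives two posets $\GTop(\cE)$ and $\Cong(\cE)$.
No smallness condition is imposed on congruences.
The next two results are Theorems~5.2.4 and~3.0.1 of \cite{ABFJ:GT}, the second one being completed by the correspondences with localizations proved in the same paper.

\begin{introthm}{thm:triple}
The map $t:\Cong(\cE)\to\GTop(\cE)$ sending a congruence to the class of its monomorphisms has a left adjoint and a right adjoint, both fully faithful.
Their images consist of the topological congruences and of the hypercomplete congruences, respectively.
\[
\begin{tikzcd}
\Cong(\cE) \ar[rr,"t" description]
&& \GTop(\cE)
\ar[ll, shift right=3, hook', "(-)\gen"']
\ar[ll, shift left=3, hook', "(-)\hcov"]
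\end{tikzcd}
\]
\end{introthm}

\begin{introthm}{thm:main}
The poset $\GTop(\cE)$ is a small frame. It is canonically isomorphic to each of the posets of
\begin{enumerate}[itemsep=0pt]
\item Lawvere--Tierney topologies on $\cE$,
\item extended Grothendieck topologies on the $1$-topos $\cE^{\leq 0}$ of $0$-truncated objects,
\item covering topologies on $\cE$,
\item topological congruences on $\cE$, or topological localizations of $\cE$,
\item hypercomplete congruences on $\cE$, or hypercomplete localizations of $\cE$.
\end{enumerate}
\end{introthm}

The difficulty in these theorems is to produce, from a topology $\cG$, a congruence containing $\cG$ and no other monomorphism.
For an object $B$, let $\Sh(B)\subseteq\cE_{/B}$ consist of the objects which are local for the maps of $\cG$ lying over $B$.
A reflector $\rho:\cE\to\Sh(1)$ exists for general reasons, and we describe the maps that it inverts.

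\begin{introthm}{thm:key}
The following conditions on a map $f:A\to B$ are equivalent:
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item $\rho(f)$ is invertible;
\item $f^*:\Sh(B)\to\Sh(A)$ is an equivalence;
\item $\Map_B(B,Z)\to\Map_B(A,Z)$ is invertible for every $Z\in\Sh(B)$.
\end{enumerate}
\end{introthm}

The implication (a)$\Rightarrow$(b) comes from descent, and (b)$\Rightarrow$(c)$\Rightarrow$(a) are immediate.
Condition (c) is stable under base change, so $\rho$ is left-exact.
When $f$ is a monomorphism and $Z$ is its closure, (c) says that $f$ belongs to $\cG$.
The topological congruence, the covering topology and the hypercomplete congruence attached to $\cG$ are then the inverse images by $\rho$ of the isomorphisms, the surjections and the $\infty$-connected maps.
Their closure properties require no verification.

\medskip

The proof in \cite{ABFJ:GT} treats these three classes separately, and it relies on the theory of modalities built in \cite{ABFJ:HS}.
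The left adjoint is analysed with the formula for the congruence generated by a class of maps \cite[Theorem~4.2.12]{ABFJ:HS}, which is a main result of that paper.
The right adjoint needs the theorem that the d\'ecalage of an acyclic class is acyclic \cite[Section~3.3]{ABFJ:HS}, together with a direct check that coverings form an acyclic class.
Smallness and Lawvere--Tierney topologies are handled by a theory of univalent monomorphisms.
None of this is used here.
We quote only the standard facts listed in Section~\ref{sec:facts}, which do not involve Grothendieck topologies and which also underlie the original proof.

Several ideas in our argument come from earlier work.
The left exactness of sheafification is well known.
It can be proved by a transfinite plus-construction \cite[Proposition~6.2.2.7]{HTT}, \cite{AS}.
Closer to us, Rijke, Shulman and Spitters prove it in type theory by showing that the universe of sheaves is a sheaf \cite[Theorem~3.11 and Corollary~3.12]{RSS}.
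We take from them the extension of a sheaf along a dense monomorphism by a dependent product.
Condition (b) is the notion of $\mathscr{R}$-equivalence of \cite{ABFJ:HS}, where descent is already used to show that such maps form a strongly saturated class.
Both papers first construct a modality and then apply a criterion for a modality to be left-exact.
The cycle through (c) removes these two steps, needs no universe, and identifies the inverted monomorphisms as well.
This shortcut, and the deduction of the whole classification from it, are the contribution of the present paper.
The formal Lemma~\ref{lem:formal} is found in \cite{ABFJ:HS,ABFJ:GT}, and Sections~\ref{sec:LT} and~\ref{sec:frame} adapt classical arguments about $1$-topoi \cite[Chapter~A4]{Elephant}.
We include their proofs.

\section{Preliminaries}

\subsection{Conventions and notations}
\label{sec:conventions}

From now on, {\it category} and {\it topos} stand for $\infty$-category and $\infty$-topos, and a {\it $1$-topos} is a Grothendieck topos in the usual sense.
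The letter $\cE$ denotes a topos.
Colimits are small, and classes of maps are closed under isomorphism.
Limits and colimits of maps are computed in the arrow category.
We write $\Map_B$ for the mapping spaces of the slice $\cE_{/B}$.
The diagonal of $f:A\to B$ is $\Delta f:A\to A\times_BA$, and $\Delta^0f=f$.

A map $A\to B$ is a {\it surjection} if $B$ is the colimit of its \v Cech nerve.
For $-1\leq n<\infty$, a map $f$ is {\it $n$-connected} if $\Delta^kf$ is a surjection for $0\leq k\leq n+1$.
It is {\it $\infty$-connected} if this holds for all $k\geq0$.
We use the notations $\Iso$, $\Mono$, $\Surj=\Conn_{-1}$, $\Conn_n$ and $\Conn_\infty$ for the evident classes of maps.
A topos is {\it hypercomplete} if $\Conn_\infty=\Iso$.
A class of maps is {\it local} if it is closed under base change and coproducts, and contains every map whose base change along some surjection lies in the class.

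An {\it algebraic morphism} $\phi:\cE\to\cF$ is a functor between topoi preserving colimits and finite limits.
We write $\cK_\phi$ for the class of maps that it inverts.
It is a {\it left-exact localization} if its right adjoint $\iota$ is fully faithful.
In that case $\iota$ identifies $\cF$ with the $\cK_\phi$-local objects.
Moreover, an algebraic morphism $\psi$ out of $\cE$ factors through $\phi$ if and only if $\cK_\phi\subseteq\cK_\psi$, the unique factorization being $\psi\simeq(\psi\iota)\phi$.
Left-exact localizations of $\cE$, up to equivalence, thus form a poset, and $\phi\mapsto\cK_\phi$ is an order embedding.

\subsection{Standard facts about topoi}
\label{sec:facts}

These are the results that we use without proof.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:small} {\it Generators and subobjects.}
There is a set of objects of $\cE$, called generators, such that every object is the colimit of a diagram of generators.
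The subobjects of an object $A$ form a set $\Sub(A)$, and the functor $\Sub$ is represented by a $0$-truncated object $\Omega$.
The $0$-truncated objects form a $1$-topos $\cE^{\leq0}$ \cite[Sections~5.5.1, 6.1.6 and~6.4.1]{HTT}.

\item\label{F:descent} {\it Descent.}
For every $g:B'\to B$, the base change $g^*:\cE_{/B}\to\cE_{/B'}$ has a left adjoint $g_!$ and a right adjoint $g_*$.
The functor $B\mapsto\cE_{/B}$ takes colimits to limits of categories \cite[Theorem~6.1.3.9]{HTT}.
In particular, if $B=\colim B_i$, every map $V\to B$ is the colimit of its base changes $V\times_BB_i\to B_i$, naturally in $V$.

\item\label{F:image} {\it Images and connected maps.}
Every map $f$ factors uniquely as a surjection followed by a monomorphism $\im(f)$, and the class $\Mono$ is local.
For $-1\leq n<\infty$, the class $\Conn_n$ is closed under base change and is the left orthogonal of the class of $n$-truncated maps \cite[Example~5.2.8.16, Sections~6.2.3 and~6.5.1]{HTT}.

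\item\label{F:loc} {\it Local objects.}
Let $\Sigma$ be a set of maps of $\cE$.
The $\Sigma$-local objects, that is, the objects $X$ such that $\Map(-,X)$ inverts $\Sigma$, form a presentable reflective subcategory.
The reflector inverts a map $f$ if and only if $\Map(f,X)$ is invertible for all $\Sigma$-local $X$.
These maps form the smallest strongly saturated class (Definition~\ref{def:classes}) containing $\Sigma$ \cite[Proposition~5.5.4.15]{HTT}.
If the reflector is left-exact, the subcategory is a topos \cite[Definition~6.1.0.4]{HTT}.

\item\label{F:hyper} {\it Hypercompletion.}
Every topos $\cF$ has a left-exact localization $h:\cF\to\cF^{\mathsf{hc}}$ with $\cK_h=\Conn_\infty$, and $\cF^{\mathsf{hc}}$ is hypercomplete \cite[Section~6.5.2]{HTT}.
\end{enumerate}

The last fact plays no role in the triple adjunction.
It serves only in Section~\ref{sec:localizations}, to pass from congruences to localizations.

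\subsection{Congruences and acyclic classes}

\begin{definition}
\label{def:classes}
A class of maps of $\cE$ is {\it saturated} if it contains $\Iso$ and is closed under composition and colimits.
A saturated class is
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item {\it strongly saturated} if it has the 3-for-2 property;
\item {\it acyclic} if it is closed under base change;
\item a {\it congruence} if it is closed under finite limits.
\end{enumerate}
The smallest congruence containing a class $\Sigma$ is denoted $\Sigma\gen$.
\end{definition}

In \cite{HTT}, saturated classes are also required to be closed under cobase change.
This is automatic, since the cobase change of $f:A\to B$ along $A\to C$ is the pushout of $f\leftarrow1_A\to1_C$.

\begin{lemma}
\label{lem:formal}
Let $\cA$ be a saturated class, and let $u:A\to B$ and $v:B\to C$ be maps.
\begin{enumerate}[itemsep=0pt]
\item\label{formal:cancel} If $u$ and $vu$ are in $\cA$, so is $v$.
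\item\label{formal:image} If $\cA$ is acyclic, $vu\in\cA$ and $v$ is a monomorphism, then $v\in\cA$.
In particular, $f\in\cA$ implies $\im(f)\in\cA$.
\item\label{formal:cong} The class $\cA$ is a congruence if and only if it is acyclic and has the 3-for-2 property, if and only if it is acyclic and closed under diagonals.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{formal:cancel} The map $v$ is the pushout of $1_B\leftarrow u\to vu$.

\smallskip\noindent
\eqref{formal:image} The map $u$ is the base change of $vu$ along $v$, so \eqref{formal:cancel} applies.

\smallskip\noindent
\eqref{formal:cong} A congruence has the 3-for-2 property by the argument of \eqref{formal:cancel} and its dual.
It is acyclic because the base change of $u$ along $B'\to B$ is the pullback of $u\to1_B\leftarrow1_{B'}$.
An acyclic class with the 3-for-2 property is closed under diagonals, because $\Delta u$ is a section of a base change of $u$.
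Finally, suppose that $\cA$ is acyclic and closed under diagonals.
It contains the terminal arrow.
Consider a map from $X\to Z\leftarrow Y$ to $X'\to Z'\leftarrow Y'$ whose components $x,z,y$ are in $\cA$.
The induced map of pullbacks is the composite
\[
X\times_ZY\longrightarrow X\times_{Z'}Y\longrightarrow X'\times_{Z'}Y\longrightarrow X'\times_{Z'}Y'
\]
of base changes of $\Delta z$, $x$ and $y$, so it is in $\cA$.
\end{proof}

\begin{examples}
\label{ex:classes}
The left orthogonal of any class of maps is saturated.
Hence $\Surj$ and all the classes $\Conn_n$ are acyclic by \ref{F:image}.
Their intersection $\Conn_\infty$ is acyclic and closed under diagonals, so it is a congruence.
Inverse images by algebraic morphisms preserve acyclic classes and congruences.
In particular, $\cK_\phi=\phi^{-1}(\Iso)$ is a congruence.
\end{examples}

\section{Topologies}

This section contains the part of the classification which concerns subobjects only.
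We attach a topology to each acyclic class, describe topologies by closure operators, and show that they form a small frame.

\subsection{Extended Grothendieck topologies}

\begin{definition}[{\cite{ABFJ:GT}}]
\label{def:topology}
An {\it extended Grothendieck topology}, or simply a {\it topology}, is a class $\cG\subseteq\Mono$ such that
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item\label{T:comp} isomorphisms, and composites of maps in $\cG$, are in $\cG$;
\item\label{T:local} $\cG$ is local;
\item\label{T:up} for subobjects $S\subseteq T\subseteq A$, if $S\to A$ is in $\cG$, so is $T\to A$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:trace}
If $\cA$ is an acyclic class, then $t(\cA):=\cA\cap\Mono$ is a topology.
\end{lemma}
\begin{proof}
Axiom \ref{T:comp} is clear, and \ref{T:up} follows from Lemma~\ref{lem:formal}\,\eqref{formal:image}.
Since $\Mono$ is local, it remains to see that $\cA$ is local.
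It is closed under base change and coproducts.
Suppose that the base change $f'$ of a map $f$ along a surjection $p$ is in $\cA$.
By \ref{F:descent}, $f$ is the colimit of its base changes to the terms of the nerve of $p$.
These are base changes of $f'$, so $f\in\cA$.
\end{proof}

\subsection{Lawvere--Tierney topologies}
\label{sec:LT}

A {\it Lawvere--Tierney topology} is a monotone map $j:\Omega\to\Omega$ such that $1_\Omega\leq j=jj$.
By the Yoneda lemma, it amounts to a family of closure operators $j_A$ on the posets $\Sub(A)$ such that $g^{-1}j_AS=j_Bg^{-1}S$ for all $g:B\to A$ and $S\subseteq A$.
These families form a poset $\LTTop(\cE)$ for the pointwise order.
We write $\Dns(j)$ for the class of monomorphisms $S\to A$ with $j_AS=A$.
This notion and Definition~\ref{def:topology} make sense in a $1$-topos, where the surjections are the epimorphisms.

\begin{proposition}
\label{prop:LT}
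In a topos or a $1$-topos, $j\mapsto\Dns(j)$ is an isomorphism from the poset of Lawvere--Tierney topologies to the poset of topologies.
\end{proposition}
\begin{proof}
The correspondence between $j$ and $\cG$ is expressed by the following relation, for $S\subseteq A$ and $g:B\to A$:
\begin{equation}
\label{eq:closure}
g\text{ factors through }j_AS
\quad\Longleftrightarrow\quad
g^{-1}S\to B\text{ is in }\cG\,.
\end{equation}

Let $j$ be given and put $\cG=\Dns(j)$.
Then \eqref{eq:closure} holds by naturality, and it follows that $j\leq j'$ if and only if $\Dns(j)\subseteq\Dns(j')$.
The class $\cG$ contains $\Iso$ since $j$ is inflating, and satisfies \ref{T:up} since $j$ is monotone.
It is local because $j$ is natural and the equality $j_AS=A$ can be tested on a jointly surjective family of maps to $A$.
If $S\to T$ and $T\to A$ are in $\cG$, then $T\subseteq j_AS$ by \eqref{eq:closure}, so $A=j_AT\subseteq j_Aj_AS=j_AS$.
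Thus $\cG$ is a topology.

Conversely, let $\cG$ be a topology.
Define $j_AS$ as the union (the image of the coproduct) of all $T\subseteq A$ such that $S\cap T\to T$ is in $\cG$.
By \ref{T:local}, $j_AS$ is itself such a $T$, which gives ``$\Rightarrow$'' in \eqref{eq:closure} by base change.
If $g^{-1}S\to B$ is in $\cG$, then the image of $g$ is such a $T$ by \ref{T:local}, which gives ``$\Leftarrow$''.
By \eqref{eq:closure}, the same maps factor through $g^{-1}j_AS$ and through $j_Bg^{-1}S$, so $j$ is natural.
It is inflating by \ref{T:comp} and monotone by \ref{T:up}.
Both inclusions $S\subseteq j_AS\subseteq j_Aj_AS$ are in $\cG$, hence so is their composite, and therefore $j_Aj_AS\subseteq j_AS$.
Finally, \eqref{eq:closure} for $g=1_A$ says that $\Dns(j)=\cG$.
\end{proof}

\begin{corollary}
\label{cor:discrete}
We have $\GTop(\cE)\simeq\LTTop(\cE)=\LTTop(\cE^{\leq0})\simeq\GTop(\cE^{\leq0})$, and these posets are small.
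\end{corollary}
\begin{proof}
Subobjects of $0$-truncated objects are $0$-truncated.
So $\cE$ and $\cE^{\leq0}$ have the same subobject classifier $\Omega$, with the same order relation in $\Sub(\Omega\times\Omega)$.
Their Lawvere--Tierney topologies are thus the same elements of the set $\Map(\Omega,\Omega)$.
\end{proof}

\subsection{The frame of topologies}
\label{sec:frame}

\begin{proposition}
\label{prop:frame}
The poset $\GTop(\cE)$ is a frame.
\end{proposition}
\begin{proof}
Topologies are closed under intersections inside $\Mono$, so they form a complete lattice.
It suffices to construct the Heyting implication of two topologies $\cG$ and $\cG'=\Dns(j')$.
Let $\cM$ be the class of maps $S\to A$ in $\cG$ such that $j'_AS=S$.
It is closed under base change.
For any topology $\cT$, we claim that
\[
\cT\cap\cG\subseteq\cG'
\quad\Longleftrightarrow\quad
\cT\cap\cM=\Iso
\quad\Longleftrightarrow\quad
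\cT\text{ is left orthogonal to }\cM\,.
\]
The first condition implies the middle one because $\cG'\cap\cM=\Iso$.
So does the last, because a map orthogonal to itself is invertible.
Assume now the middle condition.
If $S\to A$ is in $\cT\cap\cG$, then $j'_AS\to A$ is in $\cT\cap\cM$ by \ref{T:up}, so $S\to A$ is in $\cG'$.
Given a square from $(U\to V)\in\cT$ to $(S\to A)\in\cM$ over $g:V\to A$, the map $g^{-1}S\to V$ is in $\cT\cap\cM$ by \ref{T:up}.
So $g$ factors through $S$, and this gives the unique diagonal filler.
The claim is proved.

Let $\cA$ be the class of maps all of whose base changes are left orthogonal to $\cM$.
It contains $\Iso$ and is closed under composition and base change.
It is closed under colimits since, by \ref{F:descent}, a base change of $\colim f_i$ is a colimit of base changes of the $f_i$.
Hence $t(\cA)$ is a topology by Lemma~\ref{lem:trace}.
By the claim, $\cT\cap\cG\subseteq\cG'$ if and only if $\cT\subseteq t(\cA)$.
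\end{proof}

\section{Sheaves}

This section is the heart of the proof.
We fix a topology $\cG=\Dns(j)$ on $\cE$ and call its elements {\it dense} maps.
A map in a slice of $\cE$ is dense if its underlying map is.
We show in Corollary~\ref{cor:sheafification} that $\cG$ is the class of monomorphisms inverted by a left-exact localization.

\subsection{Sheaves over an object}

\begin{definition}
An object $Z\in\cE_{/B}$ is a {\it sheaf over $B$} if $\Map_B(-,Z)$ inverts all dense maps of $\cE_{/B}$.
These objects span a full subcategory $\Sh(B)\subseteq\cE_{/B}$.
We put $\Sh(\cE,\cG):=\Sh(1)$.
\end{definition}

\begin{lemma}
\label{lem:sheaves}
Sheaves have the following properties.
\begin{enumerate}[itemsep=0pt]
\item\label{sh:functor} For every map $g$, the functors $g^*$ and $g_*$ preserve sheaves.
\item\label{sh:dense} If $m:U\to B$ is dense, then $m^*:\Sh(B)\to\Sh(U)$ is an equivalence.
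\item\label{sh:descent} The functor $B\mapsto\Sh(B)$ takes colimits to limits.
\item\label{sh:closed} For every $S\subseteq B$, the closure $j_BS$ is a sheaf over $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{sh:functor} Their left adjoints $g_!$ and $g^*$ preserve dense maps.

\smallskip\noindent
\eqref{sh:dense} For $Y,Z\in\Sh(B)$, the map
\[
\Map_B(Y,Z)\longrightarrow\Map_U(m^*Y,m^*Z)\simeq\Map_B(U\times_BY,Z)
\]
is the restriction along the dense map $U\times_BY\to Y$, so it is invertible.
Thus $m^*$ is fully faithful on sheaves.
Since $m$ is a monomorphism, $m^*m_!$ is isomorphic to the identity, and so is its right adjoint $m^*m_*$.
Every $Z\in\Sh(U)$ is therefore the base change of $m_*Z$, which is a sheaf by \eqref{sh:functor}.

\smallskip\noindent
\eqref{sh:descent} Let $g_i:B_i\to B$ be a colimit cone.
The equivalence $\cE_{/B}\simeq\lim\cE_{/B_i}$ of \ref{F:descent} identifies $\lim\Sh(B_i)$ with the full subcategory of those $Z\in\cE_{/B}$ for which every $g_i^*Z$ is a sheaf.
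This subcategory contains $\Sh(B)$ by \eqref{sh:functor}.
Conversely, we have
\[
\Map_B(V,Z)\ \simeq\ \lim_i\Map_{B_i}(g_i^*V,g_i^*Z)
\]
naturally in $V\in\cE_{/B}$, and each $g_i^*$ preserves dense maps.
So $Z$ is a sheaf if all the $g_i^*Z$ are.

\smallskip\noindent
\eqref{sh:closed} The spaces $\Map_B(V,j_BS)$ are empty or contractible.
We must therefore show that a map $g:V\to B$ factors through $j_BS$ if its restriction to a dense $U\subseteq V$ does.
The hypothesis says that $U\subseteq j_Vg^{-1}S$.
Hence $V=j_VU\subseteq j_Vg^{-1}S=g^{-1}j_BS$.
\end{proof}

\subsection{Sheafification}

Let $\Sigma$ consist of the dense subobjects of the generators of $\cE$.
It is a set by \ref{F:small}.
Every dense map is a colimit of maps in $\Sigma$: write its codomain as a colimit of generators and use \ref{F:descent}.
So $\Sh(\cE,\cG)$ is the category of $\Sigma$-local objects, and \ref{F:loc} provides a reflector
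\[
\rho:\cE\longrightarrow\Sh(\cE,\cG)\,.
\]
The class $\cK_\rho$ of maps inverted by $\rho$ is the smallest strongly saturated class containing $\Sigma$, or equivalently containing $\cG$.

\begin{theorem}[Maps inverted by sheafification]
\label{thm:key}
The following conditions on a map $f:A\to B$ are equivalent:
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item $\rho(f)$ is invertible;
\item $f^*:\Sh(B)\to\Sh(A)$ is an equivalence;
\item $\Map_B(B,Z)\to\Map_B(A,Z)$ is invertible for every $Z\in\Sh(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b)
The class $\cW$ of maps satisfying (b) contains $\Iso$ and has the 3-for-2 property.
It is closed under colimits by Lemma~\ref{lem:sheaves}\,\eqref{sh:descent}, since a limit of equivalences is an equivalence.
It contains $\cG$ by Lemma~\ref{lem:sheaves}\,\eqref{sh:dense}.
Hence $\cK_\rho\subseteq\cW$.

\smallskip\noindent
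(b)$\Rightarrow$(c)
The terminal object $B$ of $\cE_{/B}$ is a sheaf.
The map in (c) is the map $\Map_B(B,Z)\to\Map_A(f^*B,f^*Z)$ induced by $f^*$.

\smallskip\noindent
(c)$\Rightarrow$(a)
For $X\in\Sh(1)$, the object $Z=B\times X$ is a sheaf over $B$ by Lemma~\ref{lem:sheaves}\,\eqref{sh:functor}.
For this $Z$, condition (c) says that $\Map(f,X)$ is invertible.
We conclude by \ref{F:loc}.
\end{proof}

\begin{corollary}
\label{cor:sheafification}
The functor $\rho$ is a left-exact localization, with $\cK_\rho=\cG\gen$ and $t(\cK_\rho)=\cG$.
\end{corollary}
\begin{proof}
Let $f:A\to B$ satisfy (c), and let $g:B'\to B$ be any map.
For $Z\in\Sh(B')$, the map
\[
\Map_{B'}(B',Z)\to\Map_{B'}(g^*A,Z)
\qquad\text{is isomorphic to}\qquad
\Map_B(B,g_*Z)\to\Map_B(A,g_*Z)\,,
\]
which is invertible because $g_*Z$ is a sheaf.
So the strongly saturated class $\cK_\rho$ is closed under base change.
By Lemma~\ref{lem:formal}\,\eqref{formal:cong}, it is a congruence.
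All congruences being strongly saturated, it is the smallest one containing $\cG$.

For a finite diagram $X_i$ in $\cE$, the units $X_i\to\rho X_i$ are in $\cK_\rho$, hence so is their limit $\lim X_i\to\lim\rho X_i$.
The codomain of this map is a sheaf, so $\rho(\lim X_i)\simeq\lim\rho X_i$.
Thus $\rho$ is left-exact, and $\Sh(\cE,\cG)$ is a topos by \ref{F:loc}.

Finally, let $S\to B$ be a monomorphism in $\cK_\rho$.
By (c) for the sheaf $Z=j_BS$, the inclusion $S\to j_BS$ extends to a map $B\to j_BS$ over $B$.
So $j_BS=B$, and $S\to B$ is in $\cG$.
\end{proof}

\section{Topological and hypercomplete congruences}

We now deduce the rest of the classification from Corollary~\ref{cor:sheafification}.
Covering topologies come first, then the triple adjunction, and then its translation in terms of localizations.

\subsection{Coverings and hypercoverings}

\begin{definition}[{\cite{ABFJ:GT}}]
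The classes of {\it coverings} and {\it hypercoverings} of a topology $\cG$ are
\[
\cG\cov:=\{f\mid\im(f)\in\cG\}
\qquad\text{and}\qquad
\cG\hcov:=\{f\mid\im(\Delta^nf)\in\cG\text{ for all }n\geq0\}\,.
\]
A {\it covering topology} is an acyclic class containing $\Surj$.
A congruence $\cK$ is {\it topological} if $\cK=\Sigma\gen$ for some class $\Sigma\subseteq\Mono$, and {\it hypercomplete} if $\cK=t(\cK)\hcov$.
The corresponding posets are $\CTop(\cE)$, $\TCong(\cE)$ and $\HCong(\cE)$.
\end{definition}

\begin{lemma}
\label{lem:pullback}
Let $\cG$ be a topology.
\begin{enumerate}[itemsep=0pt]
\item\label{pb:formula} If $\phi$ is an algebraic morphism with $t(\cK_\phi)=\cG$, then $\cG\cov=\phi^{-1}(\Surj)$ and $\cG\hcov=\phi^{-1}(\Conn_\infty)$.
\item\label{pb:classes} The class $\cG\cov$ is a covering topology, the class $\cG\hcov$ is a congruence, and $t(\cG\cov)=t(\cG\hcov)=\cG$.
\end{enumerate}
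\end{lemma}
\begin{proof}
\eqref{pb:formula}
The functor $\phi$ preserves surjections and monomorphisms, hence images.
So $\phi(f)$ is a surjection if and only if $\phi$ inverts $\im(f)$, that is, $\im(f)\in\cG$.
The second formula follows because $\phi$ preserves diagonals.

\smallskip\noindent
\eqref{pb:classes}
By Corollary~\ref{cor:sheafification}, we may take $\phi=\rho$ in \eqref{pb:formula}.
The first two assertions then follow from Examples~\ref{ex:classes}.
For the last one, a monomorphism is its own image and its diagonals $\Delta^n$, $n\geq1$, are invertible.
\end{proof}

\begin{proposition}
\label{prop:covering}
The map $t:\CTop(\cE)\to\GTop(\cE)$ is an isomorphism of posets, with inverse $\cG\mapsto\cG\cov$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:trace} and~\ref{lem:pullback}, these monotone maps are well defined and $t(\cG\cov)=\cG$.
Let $\cC$ be a covering topology.
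If $f\in\cC$, then $\im(f)\in\cC$ by Lemma~\ref{lem:formal}\,\eqref{formal:image}.
The converse holds because $\cC$ contains $\Surj$ and is closed under composition.
So $\cC=t(\cC)\cov$.
\end{proof}

\subsection{The triple adjunction}

\begin{theorem}
\label{thm:triple}
The map $t:\Cong(\cE)\to\GTop(\cE)$ has a fully faithful left adjoint $\cG\mapsto\cG\gen$ with image $\TCong(\cE)$, and a fully faithful right adjoint $\cG\mapsto\cG\hcov$ with image $\HCong(\cE)$.
\end{theorem}
\begin{proof}
The three maps are monotone.
For a topology $\cG$, Corollary~\ref{cor:sheafification} and Lemma~\ref{lem:pullback} give
\[
t(\cG\gen)\ =\ \cG\ =\ t(\cG\hcov)\,.
\]
For a congruence $\cK$, we have
\[
t(\cK)\gen\ \subseteq\ \cK\ \subseteq\ t(\cK)\hcov\,,
\]
where the second inclusion holds because $\cK$ is closed under diagonals and images (Lemma~\ref{lem:formal}).
These relations are the units and counits of the two adjunctions, and the equalities say that both adjoints are fully faithful.
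The image of the right adjoint consists of the $\cK$ with $\cK=t(\cK)\hcov$, so it is $\HCong(\cE)$.
Every $\cG\gen$ is topological.
Conversely, if $\cK=\Sigma\gen$ with $\Sigma\subseteq\Mono$, then $\Sigma\subseteq t(\cK)\subseteq\cK$, so $\cK=t(\cK)\gen$.
\end{proof}

\begin{remark}
It follows that $\cK\mapsto t(\cK)\hcov$ and $\cK\mapsto t(\cK)\gen$ are inverse isomorphisms between $\TCong(\cE)$ and $\HCong(\cE)$.
\end{remark}

\subsection{Localizations}
\label{sec:localizations}

A left-exact localization $\phi:\cE\to\cF$ is {\it topological} if $\cK_\phi$ is topological, and {\it hypercomplete} if $\cF$ is a hypercomplete topos.

\begin{proposition}
\label{prop:localizations}
The map $\phi\mapsto\cK_\phi$ identifies the poset of topological localizations with $\TCong(\cE)$, and the poset of hypercomplete localizations with $\HCong(\cE)$.
\end{proposition}
\begin{proof}
This map is an order embedding (Section~\ref{sec:conventions}), so we only have to compute the two images.
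A topological congruence is of the form $\cG\gen$, and it is the congruence of the sheafification $\rho$ for $\cG$.
A hypercomplete congruence is of the form $\cG\hcov=\rho^{-1}(\Conn_\infty)$.
By \ref{F:hyper}, it is the congruence of the hypercomplete localization $h\rho:\cE\to\Sh(\cE,\cG)^{\mathsf{hc}}$.
Conversely, if $\phi$ is a hypercomplete localization, then $\cK_\phi=\phi^{-1}(\Conn_\infty)=t(\cK_\phi)\hcov$ by Lemma~\ref{lem:pullback}.
\end{proof}

\begin{theorem}[Classification]
\label{thm:main}
The poset $\GTop(\cE)$ is a small frame.
It is canonically isomorphic to $\LTTop(\cE)$, $\GTop(\cE^{\leq0})$, $\CTop(\cE)$, $\TCong(\cE)$ and $\HCong(\cE)$, and to the posets of topological localizations and of hypercomplete localizations of $\cE$.
\end{theorem}
\begin{proof}
Smallness and the first two isomorphisms are Corollary~\ref{cor:discrete}, and the frame structure is Proposition~\ref{prop:frame}.
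The other isomorphisms are Proposition~\ref{prop:covering}, Theorem~\ref{thm:triple} and Proposition~\ref{prop:localizations}.
\end{proof}

We end with the universal properties which \cite{ABFJ:GT} states in the language of forcing.
The category $\HSh(\cE,\cG)$ of {\it hypersheaves} consists of the $\cG\hcov$-local objects.
The {\it topological part} of a congruence $\cK$ is $t(\cK)\gen$, whose localization is the sheafification for $t(\cK)$.

\begin{corollary}[Universal properties]
Let $\cG$ be a topology, $\Sigma$ a class of maps, and $\psi$ an algebraic morphism out of $\cE$.
\begin{enumerate}[itemsep=0pt]
\item\label{univ:sh} The morphism $\psi$ factors through $\Sh(\cE,\cG)$ if and only if $\psi(\cG)\subseteq\Iso$, if and only if $\psi(\cG\cov)\subseteq\Surj$, if and only if $\psi(\cG\hcov)\subseteq\Conn_\infty$.
\item\label{univ:hsh} The category $\HSh(\cE,\cG)$ is the left-exact localization of $\cE$ with congruence $\cG\hcov$.
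It is the hypercompletion of $\cF$ for every left-exact localization $\phi:\cE\to\cF$ with $t(\cK_\phi)=\cG$, and in particular of $\Sh(\cE,\cG)$.
\item\label{univ:top} The morphism $\psi$ inverts the topological part of $\Sigma\gen$ if and only if $\psi(\Sigma)\subseteq\Conn_\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $\cT=t(\cK_\psi)$. We use Lemma~\ref{lem:pullback}\,\eqref{pb:formula} throughout.

\smallskip\noindent
\eqref{univ:sh}
The four conditions read $\cG\gen\subseteq\cK_\psi$, $\cG\subseteq\cT$, $\cG\cov\subseteq\cT\cov$ and $\cG\hcov\subseteq\cT\hcov$.
They are equivalent by Proposition~\ref{prop:covering} and Theorem~\ref{thm:triple}.

\smallskip\noindent
\eqref{univ:hsh}
The localization $h\phi:\cE\to\cF^{\mathsf{hc}}$ has congruence $\phi^{-1}(\Conn_\infty)=\cG\hcov$.
So its right adjoint identifies $\cF^{\mathsf{hc}}$ with the $\cG\hcov$-local objects.

\smallskip\noindent
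\eqref{univ:top}
By the two adjunctions, $t(\Sigma\gen)\gen\subseteq\cK_\psi$ is equivalent to $t(\Sigma\gen)\subseteq\cT$, and hence to $\Sigma\gen\subseteq\cT\hcov$.
As $\cT\hcov=\psi^{-1}(\Conn_\infty)$ is a congruence, this means that $\psi(\Sigma)\subseteq\Conn_\infty$.
\end{proof}

\end{document}
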